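\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\UUtt}[2]{\UU_{#1}^{\leq #2}}
\newcommand{\bool}{\mathbf{2}}
\newcommand{\bfalse}{0_{\bool}}
\newcommand{\btrue}{1_{\bool}}
\newcommand{\swap}{\mathsf{swap}}
\newcommand{\idfunc}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Tors}{\mathsf{Tors}}
\newcommand{\loops}{\mathsf{Loop}}
\newcommand{\isequiv}{\mathsf{isequiv}}
\newcommand{\idtoeqv}{\mathsf{idtoeqv}}
\newcommand{\defeq}{\vcentcolon\equiv}
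\newcommand{\sm}[1]{\Sigma_{#1}\,}
\newcommand{\prd}[1]{\Pi_{#1}\,}

\title[Delooping the Booleans in Univalent Universes]
{Delooping the Booleans in a Hierarchy \\ of Univalent Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kraus and Sattler that, in Martin-L\"of type theory with univalent universes $\UU_0 : \UU_1 : \ldots$ and no higher inductive types, $\UU_n$ is not an $n$-type and its subuniverse of $n$-types is a strict $(n+1)$-type.
The proof deloops the booleans repeatedly, taking torsors and automorphisms in turn.
It uses elementary properties of embeddings and needs no calculations with iterated loop spaces.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The type $\bool$ of booleans has two automorphisms, and univalence turns them into two different loops in the lowest universe.
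Hence $\UU_0$ is not a set.
Kraus and Sattler~\cite{KS} extended this observation to a whole hierarchy of univalent universes: $\UU_n$ is not an $n$-type, and the type $\UUtt n n$ of $n$-types in $\UU_n$ is a \emph{strict} $(n+1)$-type, meaning an $(n+1)$-type that is not an $n$-type.
Their theorem assumes no higher inductive types, not even propositional truncation.

They describe two approaches to the problem.
The older one, which they attribute to Finster and Lumsdaine, starts from $\bool$ and repeatedly replaces a type $A$ by its connected component $\sm{X:\UU} \lVert X = A \rVert$ in the universe.
According to~\cite[Sections 1 and 6]{KS}, this is carried out in Kraus's thesis~\cite{Kraus} with an impredicative encoding of the truncation, at the cost of one universe level.
For the sharp result, Kraus and Sattler use the type of all $(n+1)$-loops in $\UUtt n n$ instead.
They introduce a loop space operator on pointed families, commute loop spaces with $\Sigma$ and $\Pi$, and derive a ``local-global looping principle''.
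They then lift a tautological higher loop, by a transport calculation in dimension one and by a truncation bound in higher dimensions.

In theories that do have truncations, constructions of the first kind are now well understood.
Shulman~\cite[Section 8]{Shulman} shows that the component of $\bool$ is equivalent to its own type of automorphisms.
Buchholtz, Christensen, Flaten and Rijke~\cite{BCFR} call a pointed type \emph{central} if evaluation at the basepoint identifies the identity component of its self-maps with the type itself, and they prove that a central type has a central delooping.
W\"arn~\cite{Warn} constructs deloopings as types of merely inhabited torsors.
We borrow two ideas from these works: to carry a condition on the evaluation map through an induction, and to deloop by means of torsors.

Our contribution is a way to do this with no truncation and no loss of universe level.
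Call a pointed type $A$ \emph{regular} if evaluation $\Aut(A) \to A$ is an equivalence, where $\Aut(A)$ stands for $A \simeq A$.
We form the type $\Tors(A)$ of torsors without requiring them to be inhabited.
Its loop space is $A$, but it need not be regular.
The key observation, a quick consequence of the Yoneda lemma, is that $\Aut(\Tors(A))$ embeds into $\Tors(A)$, so that it has the same loop space, and that it \emph{is} regular.
The sequence
\begin{equation*}
 K_0 \defeq \bool, \qquad K_{n+1} \defeq \Aut(\Tors(K_n))
\end{equation*}
therefore satisfies
\begin{equation*}
 K_n : \UU_n, \qquad \Omega K_{n+1} \simeq K_n, \qquad (K_n =_{\UU_n} K_n) \simeq K_n,
\end{equation*}
and the theorem can be read off.
The delooping step is the same in all dimensions and mentions no truncation level of $A$.
It needs no iterated loop spaces, pointed families or transport calculations.
It also gives more than a non-trivial loop: $\Omega^{n+1}(\UU_n, K_n)$ has exactly two elements.

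\paragraph{Contents}
Section~\ref{sec:prelim} fixes the setting and lists the standard facts that we use.
Section~\ref{sec:U1} illustrates the construction for $\UU_1$ and may be skipped.
The delooping step is in Section~\ref{sec:pointed}, and the main theorems are deduced in Section~\ref{sec:main}.
Section~\ref{sec:conclusions} compares $K_n$ with the iterated components of $\bool$.

\paragraph{On universe levels}
As in~\cite{KS}, the index of a universe is an external natural number.
Our inductions on $n$ take place in the metatheory and produce one derivation for each $n$.
The proofs have not been checked in a proof assistant.

\section{Preliminaries} \label{sec:prelim}

Our setting is that of~\cite{KS}: intensional Martin-L\"of type theory with a cumulative hierarchy of univalent universes~\cite[Appendices A.2 and A.3.1]{HoTT}.
Notation follows~\cite{HoTT}, and $\UU$ stands for any universe of the hierarchy.
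Function extensionality is available as a consequence of univalence.

\paragraph{Automorphisms}
For $A : \UU$, the type $\Aut(A) \defeq (A \simeq A)$ is again in $\UU$.
We always point it at the identity, and we do not distinguish in notation between an equivalence and its underlying function.
For $a : A$ and a type $X$, the \emph{evaluation map} is
\begin{equation*}
 \ev_a^X : (A \simeq X) \to X, \qquad \ev_a^X(e) \defeq e(a).
\end{equation*}
We abbreviate $\ev_a^A$ to $\ev_a$.
Every automorphism of $\bool$ equals either $\idfunc$ or the negation $\swap$, so $\ev_{\bfalse} : \Aut(\bool) \to \bool$ is an equivalence.

The loop space $\Omega(A,a)$ is the type $a = a$, pointed at $\refl_a$.
The symbol $\simeq$ always refers to underlying types, with no condition on basepoints.

\paragraph{Truncation levels}
Only Section~\ref{sec:main} needs $n$-types for general $n$.
It uses the following facts.
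\begin{enumerate}[label={(T\arabic*)},ref={T\arabic*}]
\item \label{t-closed}
The $n$-types are closed under retracts (hence under equivalence), identity types and $\Sigma$~\cite[Theorems 7.1.4, 7.1.7 and 7.1.8]{HoTT}.

\item \label{t-loops}
For $n \geq -1$, a type $A$ is an $(n+1)$-type if and only if $x = x$ is an $n$-type for every $x : A$~\cite[Theorem 7.2.7]{HoTT}.

\item \label{t-universe}
Being an $n$-type is a proposition, and $\UU^{\leq n} \defeq \sm{X:\UU} \mathsf{is}\text{-}n\text{-}\mathsf{type}(X)$ is an $(n+1)$-type~\cite[Theorems 7.1.10 and 7.1.11]{HoTT}.
\end{enumerate}

\paragraph{Embeddings}
A map $f$ is an \emph{embedding} if all the maps $\ap_f : (x = x') \to (f(x) = f(x'))$ are equivalences.
This holds if and only if all fibres of $f$ are propositions~\cite[Lemma 7.6.2]{HoTT}.
Equivalences are embeddings, and we use four further standard facts.
\begin{enumerate}[label={(E\arabic*)},ref={E\arabic*}]
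\item \label{e-cancel}
\emph{Composition and cancellation}: if $g$ is an embedding, then $f$ is an embedding if and only if $g \circ f$ is.
This is the two-out-of-three property for the maps $\ap$.

\item \label{e-subtype}
\emph{Subtypes}: if $P$ is a family of propositions over $A$, we call $\sm A P$ a \emph{subtype} of $A$.
The projection $\pi_1 : \sm A P \to A$ is an embedding, since its fibres are equivalent to the types $P(x)$.
An example is $\Aut(A) \to (A \to A)$.

\item \label{e-post}
\emph{Postcomposition}: if $g : B \to C$ is an embedding, then so is $g \circ - : (A \to B) \to (A \to C)$.
Its fibre over $h$ is equivalent to $\prd{x:A} \sm{b:B} (g(b) = h(x))$, a product of propositions.

\item \label{e-lift}
\emph{Universes}: the inclusion $\iota : \UU_n \to \UU_{n+1}$ is an embedding.
Path induction gives $\idtoeqv \circ \ap_\iota \sim \idtoeqv$, and both instances of $\idtoeqv$ are equivalences by univalence.
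\end{enumerate}

\section{The Case of the Second Universe} \label{sec:U1}

We first show by hand that $\UU_1$ is not a $1$-type.
The argument is a variant of the constructions for this case that~\cite{KS} credits to Finster and Lumsdaine and to Coquand.
It serves only as motivation.
Consider the type
\begin{equation*}
 T \defeq \sm{X : \UU_0} \isequiv\big(\ev_{\bfalse}^X\big)
\end{equation*}
in $\UU_1$, which contains $\bool$.
For $X$ in $T$, evaluation carries the automorphism $e \mapsto e \circ \swap$ of $\bool \simeq X$ to an automorphism of $X$.
By univalence and~(\ref{e-subtype}), this gives a loop at every point of $T$.
The loop at $\bool$ corresponds to $\swap$, so it is not $\refl$.
By function extensionality and~(\ref{e-subtype}), we obtain a non-trivial loop at the identity in $\Aut(T)$.
Thus $T =_{\UU_1} T$ is not a set.

To repeat the construction with $T$ in place of $\bool$, we would need evaluation $\Aut(T) \to T$ to be an equivalence.
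It is not: the empty type belongs to $T$, and no automorphism of $T$ sends $\bool$ to it, as the two points have different loop spaces.
With truncations, we could discard the unwanted point by passing to the connected component of $\bool$.
We pass instead to the \emph{orbit} of $\bool$ under $\Aut(T)$.
Forming an orbit usually requires a truncation too.
Here, however, evaluation turns out to be an embedding, so the orbit is just $\Aut(T)$.

\section{Separating and Regular Types} \label{sec:pointed}

For $A : \UU$, we write $\yo$ for the identity type viewed as a function,
\begin{equation*}
 \yo : A \to (A \to \UU), \qquad \yo(a) \defeq \lambda x.\, (a = x).
\end{equation*}

\begin{definition}[separating, regular]
 A pointed type $(A,a)$ in $\UU$ is \emph{separating} if $\yo(a) : A \to \UU$ is an embedding.
 It is \emph{regular} if $\ev_a : \Aut(A) \to A$ is an equivalence.
\end{definition}

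We show that automorphisms lead from separating types to regular ones, and that torsors lead back.

\subsection{Automorphisms and Loops}

We start with a known form of the Yoneda lemma, and include its proof for completeness.

\begin{lemma}[{Yoneda embedding, see Escard\'o~\cite{Escardo}}] \label{yoneda}
 For any $A : \UU$, the map $\yo : A \to (A \to \UU)$ is an embedding.
\end{lemma}
\begin{proof}
 Let $P : A \to \UU$.
 By function extensionality and univalence, $\yo(a) = P$ is equivalent to the subtype of $\prd{x:A} \big((a = x) \to P(x)\big)$ consisting of the families of equivalences.
 By path induction, this $\Pi$-type is equivalent to $P(a)$.
 The fibre $\sm{a:A} (\yo(a) = P)$ is therefore equivalent to a subtype of $\sm A P$.

 To prove that the fibre is a proposition, we may assume that it has an element, so that $P = \yo(a_0)$ for some $a_0$.
 Then $\sm A P \simeq \sm{x:A} (a_0 = x)$ is contractible, and its subtypes are propositions.
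\end{proof}

The next lemma is the heart of the proof.
It says that an automorphism of a separating type is determined by its value at the basepoint.

\begin{lemma}[rigidity] \label{rigidity}
 If $(A,a)$ is separating, then $\ev_a : \Aut(A) \to A$ is an embedding.
\end{lemma}
\begin{proof}
 For $e : \Aut(A)$ and $x : A$, we have
 \begin{equation*}
  (e(a) = x) \;\simeq\; (a = e^{-1}(x)).
 \end{equation*}
 By univalence and function extensionality, $\yo \circ \ev_a$ is thus equal to the composite
 \begin{equation*}
  \Aut(A) \xrightarrow{\;(-)^{-1}\;} \Aut(A) \xrightarrow{\;\pi_1\;} (A \to A) \xrightarrow{\;\yo(a) \circ -\;} (A \to \UU).
 \end{equation*}
 The first map is an equivalence, the second is an embedding by~(\ref{e-subtype}), and the third is an embedding by the hypothesis and~(\ref{e-post}).
 So $\yo \circ \ev_a$ is an embedding.
 By Lemma~\ref{yoneda} and~(\ref{e-cancel}), so is $\ev_a$.
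\end{proof}

\begin{remark}
 The type of propositions, pointed at the unit type, is separating.
 In this case the lemma is a known fact of topos theory, related to Higgs' involution theorem: an automorphism of the subobject classifier is determined by its value at \emph{true} (compare~\cite{Johnstone}).
\end{remark}

Applying rigidity twice, we get:

\begin{lemma} \label{aut-regular}
 If $(A,a)$ is separating, then $(\Aut(A), \idfunc)$ is regular and
 \begin{equation*}
  \Omega(\Aut(A), \idfunc) \simeq \Omega(A,a).
 \end{equation*}
\end{lemma}
\begin{proof}
 Write $G \defeq \Aut(A)$.
 By Lemma~\ref{rigidity}, $\ev_a : G \to A$ is an embedding, so
 \begin{equation*}
  (\idfunc =_G g) \;\simeq\; (a =_A g(a)) \qquad \text{for all } g : G.
 \end{equation*}
 Taking $g$ to be $\idfunc$ gives the claim about loop spaces.
 By univalence and function extensionality, the same formula shows that $\yo(\idfunc) : G \to \UU$ is equal to $\yo(a) \circ \ev_a$, a composite of embeddings.
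 Hence $(G, \idfunc)$ is separating.

 By Lemma~\ref{rigidity} again, the fibres of $\ev_{\idfunc} : \Aut(G) \to G$ are propositions.
 The fibre over $g$ has an element, because $h \mapsto g \circ h$ is an automorphism of $G$ that sends $\idfunc$ to $g$.
 So all fibres are contractible.
\end{proof}

\subsection{Torsors and Loops}

The following definition is modelled on the torsors of~\cite{Warn} and~\cite{BCFR}.
Unlike theirs, our torsors may be empty.

\begin{definition}[$\Tors$]
 Let $(A,a)$ be a regular type in $\UU_n$, with $r : \isequiv(\ev_a)$.
 We define a type in $\UU_{n+1}$ by
 \begin{equation*}
  \Tors(A) \defeq \sm{X : \UU_n} \isequiv\big(\ev_a^X\big),
 \end{equation*}
 and point it at $t \defeq (A,r)$.
\end{definition}

\begin{lemma} \label{tors-separating}
 If $(A,a)$ is a regular type in $\UU_n$, then $(\Tors(A), t)$ is a separating type in $\UU_{n+1}$ and
 \begin{equation*}
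  \Omega(\Tors(A), t) \simeq A.
 \end{equation*}
\end{lemma}
\begin{proof}
 For any $(X,s) : \Tors(A)$, we have:
 \begin{alignat*}{3}
  &&&&& \big(t = (X,s)\big) \\
  \text{(by \ref{e-subtype})} &\quad& \simeq &\quad&& (A =_{\UU_n} X) \\
  \text{(by univalence)} && \simeq &&& (A \simeq X) \\
  \text{(by $s$)} && \simeq &&& X.
 \end{alignat*}
 Taking $(X,s)$ to be $t$ gives the claim about the loop space.
 By univalence of $\UU_{n+1}$ and function extensionality, the same formula shows that $\yo(t)$ is equal to the composite
 \begin{equation*}
  \Tors(A) \xrightarrow{\;\pi_1\;} \UU_n \xrightarrow{\;\iota\;} \UU_{n+1}.
 \end{equation*}
 Both maps are embeddings, by~(\ref{e-subtype}) and~(\ref{e-lift}).
\end{proof}

\section{Types of High Truncation Level} \label{sec:main}

It remains to iterate the two constructions, starting from the booleans.

\begin{lemma} \label{tower}
 There are regular pointed types $K_n$ in $\UU_n$, for $n \geq 0$, such that $K_0 \equiv \bool$ and
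 \begin{equation} \label{eq:deloop}
  (x = x) \simeq K_n \qquad \text{for all } x : K_{n+1}.
 \end{equation}
 Each $K_n$ is an $n$-type and is not an $(n-1)$-type.
\end{lemma}
\begin{proof}
 We saw in Section~\ref{sec:prelim} that $(\bool, \bfalse)$ is regular.
 Given $K_n$, we put
 \begin{equation*}
  K_{n+1} \defeq \Aut(\Tors(K_n)).
 \end{equation*}
 By Lemmas~\ref{tors-separating} and~\ref{aut-regular}, this is a regular type in $\UU_{n+1}$ with
 \begin{equation*}
  \Omega(K_{n+1}, \idfunc) \simeq \Omega(\Tors(K_n), t) \simeq K_n.
 \end{equation*}
 By regularity, any $x : K_{n+1}$ is the image of the basepoint under the automorphism $\ev_{\idfunc}^{-1}(x)$.
 This gives~\eqref{eq:deloop}.

 The last claim follows by induction.
 The type $\bool$ is a set and not a proposition.
 If $K_n$ is an $n$-type, then $K_{n+1}$ is an $(n+1)$-type by~\eqref{eq:deloop} and~(\ref{t-loops}).
 If $K_{n+1}$ were an $n$-type, then its loop space, and hence $K_n$, would be an $(n-1)$-type.
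\end{proof}

The two theorems of Kraus and Sattler now follow.

\begin{theorem} \label{theorem-one}
 For every $n \geq 0$, Martin-L\"of type theory with a hierarchy of univalent universes proves that $\UU_n$ is not an $n$-type.
\end{theorem}
\begin{proof}
 Univalence and regularity give
 \begin{equation} \label{eq:self}
  (K_n =_{\UU_n} K_n) \;\simeq\; \Aut(K_n) \;\simeq\; K_n.
 \end{equation}
 By Lemma~\ref{tower}, this identity type of $\UU_n$ is not an $(n-1)$-type.
\end{proof}

The second theorem in~\cite{KS} also makes a claim about the types
\begin{equation*}
 \loops_{-1} \defeq \bool, \qquad \loops_n \defeq \sm{X : \UUtt n n} \Omega^{n+1}\big(\UUtt n n, X\big) \quad (n \geq 0).
\end{equation*}
They play no part in our construction, but we include the claim so as to recover the whole statement.

\begin{theorem} \label{theorem-two}
 In the same theory, a strict $(n+1)$-type exists for every $n \geq -2$.
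 The type $\UUtt n n$ is one for $n \geq 0$, and so are $K_{n+1}$ and $\loops_n$ for $n \geq -1$.
\end{theorem}
\begin{proof}
 The empty type is a proposition that is not contractible, which settles $n \equiv -2$.
 Lemma~\ref{tower} covers $K_{n+1}$, including $\loops_{-1} \equiv K_0$.

 Let $n \geq 0$.
 By~(\ref{t-universe}), $\UUtt n n$ is an $(n+1)$-type and a subtype of $\UU_n$.
 It contains $K_n$ by Lemma~\ref{tower}.
 By~(\ref{e-subtype}) and~\eqref{eq:self}, its loop space at that point is equivalent to $K_n$, which is not an $(n-1)$-type.
 So $\UUtt n n$ is not an $n$-type.

 Finally, $\loops_n$ is an $(n+1)$-type by~(\ref{t-closed}).
 The trivial loops give a section of $\pi_1 : \loops_n \to \UUtt n n$.
 Thus $\UUtt n n$ is a retract of $\loops_n$, and by~(\ref{t-closed}) the latter cannot be an $n$-type.
\end{proof}

We can also identify the highest non-trivial loop spaces.

\begin{corollary} \label{exactly-two}
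 For $n \geq 0$ and $x : K_n$, we have $\Omega^n(K_n, x) \simeq \bool$.
 Moreover, $\Omega^{n+1}(\UU_n, K_n) \simeq \bool$.
\end{corollary}
\begin{proof}
 The first claim is trivial for $n \equiv 0$.
 For $x : K_{n+1}$, let $x' : K_n$ be the image of $\refl_x$ under~\eqref{eq:deloop}.
 Then $\Omega^{n+1}(K_{n+1}, x) \simeq \Omega^n(K_n, x')$, so the first claim follows by induction.
 The second follows from the first in the same way, using~\eqref{eq:self}.
\end{proof}

\section{Concluding Remarks} \label{sec:conclusions}

Kraus and Sattler observe in~\cite[Section 6]{KS} that the iterated components of $\bool$ have one advantage over their own construction: the $n$-th loop space of the $n$-th type is $\bool$ at every point.
The price is the universe level lost in encoding the truncation.
By Corollary~\ref{exactly-two}, the types $K_n$ have the same property at no such cost.
Each step raises the universe level only once, when $\Tors$ ranges over $\UU_n$.

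We neither claim nor need that $K_{n+1}$ is connected.
In the constructions with truncations, connectedness serves to carry a property from the basepoint to all other points.
In a type of automorphisms, the translations $h \mapsto g \circ h$ do this explicitly, and Lemma~\ref{rigidity} ensures that passing from $\Tors(K_n)$ to its automorphisms leaves the loop space unchanged.

\end{document}
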